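# A short proof of the slow phase for fixed-energy Activated Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Activated Random Walks on a ring with an arbitrary sleep rate, and give a short proof that stabilization takes exponentially many jumps when the density is close to one. After fixing the set where the particles end up, we assign weights to its sites so that the total weight of the sleeping particles can grow on average through one site only. This gives an explicit tail bound, valid for every ring size, density and sleep rate.

**Keywords:** activated random walks; slow phase; supermartingale.

## 1 Introduction

In the Activated Random Walk (ARW) model, each particle is either *active* or *sleeping*. An active particle jumps at rate $1$ to a uniformly chosen neighbor and, when alone at its site, falls asleep at rate $\lambda$. A sleeping particle stays in place until the arrival of another particle wakes it. We refer to [Rol20] for background.

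We work on the ring $\mathbb Z_N=\mathbb Z/N\mathbb Z$, $N\ge3$, starting from $m=\zeta N$ active particles in arbitrary deterministic positions. If $\zeta\le 1$, then almost surely all of them are eventually asleep. If $\zeta>1$, this never happens. Let $\mathcal J\in\{0,1,\dots,\infty\}$ be the total number of jumps. We give a new proof of the following theorem of de Lima, Rolla and Terra ([Ter24, Theorem 1.1], [LRT26]).

**Theorem 1.** *For each $\lambda\in(0,\infty)$ there exist $\zeta_0<1$ and $\delta,\delta'>0$ such that, for all large $N$ and every initial configuration with $\zeta\ge\zeta_0$,*
$$\mathbb P(\mathcal J\ge e^{\delta N})\ge 1-e^{-\delta' N}.$$

The theorem will follow from an explicit inequality: for all integers $1\le m\le N$ and $n\ge1$,
$$\mathbb P(\mathcal J<n)\le n\binom Nm q^{\,m-1},\qquad\text{where } q:=1-e^{-2\lambda/\zeta}.\tag{1}$$

A slow phase on the ring was obtained for small $\lambda$ in [BGHR19]. The proof for all $\lambda$ in [Ter24, LRT26] adapts the carpet procedure of [HRR23]. It cuts the ring into blocks, controls the flow of particles between them, and repeatedly exchanges a source with a sink. In [HJJ24], layer percolation is used to identify the threshold on the ring with the critical density on $\mathbb Z$.

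The works closest to ours are [FG24] and [AFG24]. Forien and Gaudillière [FG24] introduced the reduction that we use: sum over the possible final sets, forbid sleeping outside the chosen set, order its sites, and move the particles one excursion at a time. They only record whether an excursion wakes the preceding particle, which suffices for small $\lambda$. They also mention the procedure that keeps all wake-ups and topples the first active site, noting that it no longer reduces to a one-dimensional walk [FG24, Section 1.7]. That is the procedure analyzed here. Asselah, Forien and Gaudillière [AFG24] reach all $\lambda$ by a martingale argument for the number of sleeping particles in a cluster, followed by an induction over a hierarchy of clusters. They sketch the one-dimensional case in [AFG24, Section 1.6]. There, as in [HRR23] and in the present proof, a large sleep rate is overcome by the divergence of $\sum_k 1/k$.

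Our contribution is a weighted count of the sleeping particles, with weights that cancel the drift site by site. One application of optional stopping bounds the probability of fast stabilization in terms of the sum of the weights. By convexity, it is enough to estimate this sum for evenly spaced sites. The argument needs no blocks, clusters or concentration inequalities, and its only random walk estimate is the gambler's ruin formula. The reduction of [FG24] is proved in full below.

The paper is organized as follows. Section 2 fixes the construction of the model. Section 3 describes the toppling procedure and compares it with the true dynamics. In Section 4 we deduce (1) and Theorem 1 from two estimates, which are proved in Sections 5 and 6.

## 2 Description of the model

We use the site-wise construction [Rol20, Section 2]. Every site carries an infinite stack of instructions, all independent. An instruction is *left* or *right* with probability $\frac1{2(1+\lambda)}$ each, and *sleep* with probability $\frac\lambda{1+\lambda}$.

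A site holding an active particle may be *toppled*, which means executing its first unused instruction. A left or right instruction sends one particle to the corresponding neighbor, and wakes any particle sleeping there. A sleep instruction puts the particle to sleep if it is alone, and otherwise has no effect. When each site to be toppled is chosen as a function of the instructions already read, the successive instructions are i.i.d. with the law above.

Assume $1\le m\le N$. The evolution of the ARW is realized as an almost surely finite sequence of topplings, ending with all particles asleep. We call this sequence the *true stabilization*. Let $u(x)$ be the number of instructions it uses at $x$, and let $\mathcal S$ be the set of the $m$ sites occupied at its end. Then $\mathcal J$ is the number of left and right instructions it uses.

## 3 The toppling procedure

Fix a deterministic set $A\subseteq\mathbb Z_N$ with $|A|=m$. Choose one of its sites to be the first, and list its sites from there to the right. They are then represented by integers
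$$a_1<a_2<\dots<a_m<a_1+N.$$

The procedure has the same initial configuration and the same stacks as the true stabilization, with one change of rule: *a sleep instruction read outside $A$ has no effect*.

### 3.1 Preliminary steps

Call a site $x$ *overfull* if it holds more than $\mathbf 1_A(x)$ particles. At an overfull site, all particles are active and sleep instructions have no effect. So, if we keep toppling the current site of a given particle, it performs a simple random walk for as long as it stands on overfull sites.

While there is an overfull site, take a particle from the first such site in $\{0,\dots,N-1\}$ and move it until it reaches an empty site of $A$. An empty site of $A$ exists because $|A|=m$. Each of these walks ends almost surely and fills one more site of $A$. We finish with exactly one active particle at each site of $A$.

### 3.2 Rounds

The procedure continues in *rounds* until all particles sleep. In each round, take the smallest $i$ for which the particle at $a_i$ is active, and topple $a_i$.

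- If the instruction is sleep, the particle falls asleep and the round ends.
- Otherwise, move this particle until it returns to $a_i$. Every other site is overfull while the particle is there, so it returns almost surely. We call such a round an *excursion*.

After each round there is again one particle at each site of $A$.

In a round at $a_i$, the particles at $a_1,\dots,a_{i-1}$ are initially asleep. Given the past, for each $j<i$,
$$\mathbb P(\text{the round wakes the particle at }a_j)\ \ge\ \frac1{2(1+\lambda)}\cdot\frac1{a_i-a_j}.\tag{2}$$
The first factor is the probability that the first instruction is left. The second is the probability that a simple random walk started at $a_i-1$ reaches $a_j$ before $a_i$.

### 3.3 Comparison with the true stabilization

The next statement is a form of the reduction in [FG24, Section 3.1]. Its proof is the usual least action argument.

**Proposition 2.** *On the event $\{\mathcal S=A\}$, the procedure uses at most $u(x)$ instructions at each site $x$. In particular, it makes at most $\mathcal J$ jumps.*

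*Proof.* Suppose not, and consider the first moment when the procedure is about to topple a site $x$ at which it has already used $u(x)$ instructions. So far it has used at most $u(y)$ instructions at every $y$. Hence $x$ has sent out exactly as many particles as in the true stabilization, and has received at most as many. It therefore holds at most $\mathbf 1_A(x)$ particles. Since it is about to be toppled, $x$ belongs to $A$ and holds exactly one particle, which is active.

In the true stabilization, $x$ ends with a sleeping particle and did not start with one. The last instruction used there, number $u(x)\ge1$, must then be sleep. Just after the procedure executed this instruction, $x$ held either one sleeping particle or at least two particles. No particle has left $x$ since, so this is still the case, a contradiction. $\square$

## 4 Summing over the final set

Give the site $a_i$ the weight $w_i$ defined by
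$$w_1=1,\qquad w_i=\frac1{2\lambda}\sum_{j<i}\frac{w_j}{a_i-a_j}\quad(2\le i\le m),\tag{3}$$
and let $Z=w_1+\dots+w_m$. These are deterministic numbers, depending on $A$ and on the choice of its first site. We need two facts about them.

**Proposition 3.** *For every $A$, every choice of the first site and every integer $n\ge1$,*
$$\mathbb P(\mathcal J<n,\ \mathcal S=A)\le n/Z.$$

**Proposition 4.** *For every $A$, the first site can be chosen so that $Z\ge q^{1-m}$.*

*Proof of Theorem 1.* The two propositions give $\mathbb P(\mathcal J<n,\ \mathcal S=A)\le nq^{m-1}$. Summing over the $\binom Nm$ sets $A$ proves (1).

Recall that $\binom Nm\le e^{NH(\zeta)}$, where $H(\zeta)=-\zeta\log\zeta-(1-\zeta)\log(1-\zeta)$ tends to $0$ as $\zeta\to1$. Put $\delta=\delta'=e^{-4\lambda}/8$, and choose $\zeta_0\in[\frac12,1)$ such that $H\le\delta$ on $[\zeta_0,1]$. For $\zeta$ in this interval we have $q\le1-e^{-4\lambda}\le e^{-8\delta}$. Taking $n=\lceil e^{\delta N}\rceil$ in (1),
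$$\mathbb P(\mathcal J<e^{\delta N})\le 2e^{\delta N}\cdot e^{\delta N}\cdot e^{-8\delta(N/2-1)}=2e^{8\delta}e^{-2\delta N}.$$
This is at most $e^{-\delta' N}$ for large $N$. If $\zeta>1$, then $\mathcal J=\infty$ almost surely. $\square$

## 5 Upper bound for a fixed final set

*Proof of Proposition 3.* Let $W_t$ be the total weight of the sites holding a sleeping particle after $t$ rounds. Let $R_t$ be the number of those rounds in which the particle at $a_1$ fell asleep. Both start at $0$, and we keep them constant once all particles sleep.

We claim that $W_t-R_t$ is a supermartingale with respect to the instructions read up to the end of round $t$. In a round at $a_1$, the weight $W$ increases only if the particle falls asleep, and then $W$ and $R$ both increase by $1$. In a round at $a_i$ with $i\ge2$, the count $R$ does not change. By (2) and (3), the conditional expectation of the change in $W$ is at most
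$$\frac{\lambda}{1+\lambda}\,w_i-\frac1{2(1+\lambda)}\sum_{j<i}\frac{w_j}{a_i-a_j}=0.$$
This proves the claim.

Let $\tau$ be the first round after which either all particles sleep or $n$ excursions have been completed. Since $m$ consecutive rounds without an excursion put all particles to sleep, $\tau\le nm$. Between two rounds in which the particle at $a_1$ falls asleep, an excursion must wake it, so $R_\tau\le n$. By optional stopping,
$$\mathbb E[W_\tau]\le\mathbb E[R_\tau]\le n.$$

On the event $\{\mathcal J<n,\ \mathcal S=A\}$, Proposition 2 shows that the procedure makes fewer than $n$ excursions. Thus all particles sleep after round $\tau$, and $W_\tau=Z$. Markov's inequality completes the proof. $\square$

## 6 Estimating the total weight

*Proof of Proposition 4.* We first reduce to equal gaps. Let $g_i=a_{i+1}-a_i$ for $1\le i\le m$, where $a_{m+1}=a_1+N$. Since $a_i-a_j=g_j+\dots+g_{i-1}$, the recursion (3) defines $Z$ as a function of $g\in(0,\infty)^m$.

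Expanding the recursion writes $Z(g)$ as a sum of terms $c/(\ell_1\cdots\ell_r)$, where $c>0$, $r\ge0$, and each $\ell_k$ is a sum of coordinates of $g$. Such a term equals $c\exp(-\sum_k\log\ell_k)$, which is convex in $g$. Hence $Z$ is convex.

The $m$ choices of the first site correspond to the $m$ cyclic shifts of $g$. The gaps add up to $N$, so the average of these shifts is $\bar g=(1/\zeta,\dots,1/\zeta)$. By Jensen's inequality, at least one choice gives $Z\ge Z(\bar g)$.

It remains to bound $Z(\bar g)$. Put $\beta=\zeta/(2\lambda)$, so that $q=1-e^{-1/\beta}$ and
$$\beta\sum_{k\ge1}\frac{q^k}k=-\beta\log(1-q)=1.\tag{4}$$
For the gaps $\bar g$, the recursion reads $w_i=\beta\sum_{k=1}^{i-1}w_{i-k}/k$ for $i\ge2$. Summing it, we find that $Z_i:=w_1+\dots+w_i$ satisfies
$$Z_i=1+\beta\sum_{k=1}^{i-1}\frac{Z_{i-k}}k .$$

We show by induction that $Z_i\ge q^{1-i}$. This holds for $i=1$. For the induction step, (4) gives
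$$q^{i-1}=\beta\sum_{l\ge1}\frac{q^{\,i-1+l}}{l}\ge\beta\sum_{k\ge i}\frac{q^k}k .$$
Together with the induction hypothesis, this yields
$$q^{i-1}Z_i\ \ge\ q^{i-1}+\beta\sum_{k=1}^{i-1}\frac{q^k}k\ \ge\ \beta\sum_{k\ge1}\frac{q^k}k=1 .$$
Taking $i=m$, we obtain $Z(\bar g)\ge q^{1-m}$. $\square$

*Remark 5.* Since $\binom Nm\le(e/\zeta)^m$ and $q\le2\lambda/\zeta$, inequality (1) also gives a slow phase at every density $\zeta>\sqrt{2e\lambda}$. For small $\lambda$, this is the order of the critical density on $\mathbb Z$ found in [ARS22].

*Remark 6.* The geometry of the ring entered only through (2). On the torus $\mathbb Z_L^d$ with $L\ge3$, number the $N=L^d$ sites along a Hamiltonian cycle. A simple random walk from $x$ reaches $y\ne x$ before returning with probability at least $1/(2d\operatorname{dist}(x,y))$, where $\operatorname{dist}$ is the graph distance [FG24]. So (2) holds with $2d$ in place of $2$, and the same proof gives (1) with $q=1-e^{-2d\lambda/\zeta}$. This recovers the existence of a slow phase in every dimension, proved in [AFG24], though not the sharper density bounds obtained there.
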